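\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Ass}{Assumption}
\numberwithin{equation}{section}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\Drw}{\mathcal D_{\mathrm{rw}}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\ii}{\mathrm i}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[A short proof of cutoff for non-intersecting walks]{A short proof of cutoff for non-intersecting random walks on the circle}
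\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ben-Hamou and Tarrago proved that a large class of non-intersecting random walks on the discrete circle has a cutoff at time $\gamma^{-1}\log n$, with window $\gamma^{-1}$, where $\gamma$ is an explicit spectral parameter. Their proof requires sharp estimates throughout the spectrum. We give a short and elementary proof of the same theorem, in which only the eigenvalues obtained by displacing one or two particles are estimated sharply. All the others are handled by a single inequality, which comes from a variance identity. The argument also replaces the sub-Gaussian hypothesis by a second moment condition, and the aperiodicity hypothesis by a necessary and sufficient one.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the mixing time of $k$ particles on a cycle of length $n$, a random number of which jump at each step, conditioned never to collide. Ben-Hamou and Tarrago \cite{BT} showed that these chains have a cutoff under mild conditions on the number of jumping particles. We prove their theorem again by cutting the time interval in two. After time $\gamma^{-1}\log n$, a second moment computation shows that each power sum of the positions is bounded independently of $n$. From such a configuration, each eigenfunction is bounded independently of $n$ as well, and a rough bound on the eigenvalues is enough to reach equilibrium in a further time of order $\gamma^{-1}$.

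\subsection{Notations and statement of the results}
For $1\le k<n$, let $B_{k,n}$ be the set of $k$-element subsets of $\Z_n=\Z/n\Z$, and put
\[
I_0=\{0,\dots,k-1\},\qquad I_1=\{0,\dots,k-2\}\cup\{k\}.
\]
Set $\theta=\pi/n$ and $\omega=e^{2\ii\theta}$. The site $a$ is placed at $\xi_a=e^{\ii\theta(2a-k+1)}$ on the unit circle, and $\xi(I)=(\xi_a)_{a\in I}$. We write $e_\ell$ for the elementary symmetric polynomials, and
\[
[j]=\frac{\sin j\theta}{\sin\theta},\qquad \qb{k}{\ell}=\prod_{j=1}^{\ell}\frac{[k-j+1]}{[j]},\qquad v(I)=\prod_{\{a,b\}\subset I,\ a\ne b}|\xi_a-\xi_b|.
\]
The $q$-binomial theorem gives $e_\ell(\xi(I_0))=\qb k\ell$.

For $0\le\ell\le k$, let $A^{(\pm\ell)}(I,I')$ be $1$ if $I'$ results from $I$ by simultaneously moving $\ell$ particles by $\pm1$, and $0$ otherwise. Given a law $p$ on $\{-k,\dots,k\}$, define
\[
Q^{(\pm\ell)}(I,I')=\qb{k}{\ell}^{-1}\frac{v(I')}{v(I)}\,A^{(\pm\ell)}(I,I'),\qquad P=\sum_{\ell=-k}^kp_\ell\, Q^{(\ell)}.
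\]
These are Markov kernels with invariant law $\mu(I)=v(I)^2/n^k$. Their eigenvalues are indexed by $J\in B_{k,n}$ (see Lemma~\ref{lem:diag}), and are respectively
\[
\lambda_J^{(\ell)}=\frac{e_\ell(\xi(J))}{e_\ell(\xi(I_0))},\qquad \lambda_J^{(-\ell)}=\overline{\lambda_J^{(\ell)}},\qquad \lambda_J=\sum_{\ell=-k}^kp_\ell\lambda_J^{(\ell)}.
\]
The two quantities of interest are
\[
\gamma=1-|\lambda_{I_1}|\qquad\text{and}\qquad \cD(t)=\max_{I\in B_{k,n}}\dtv\big(P^{\lfloor t\rfloor}(I,\cdot),\mu\big).
\]
Let $X,X_1,X_2,\dots$ be independent with law $p$. We realize the chain $(Y_t)$ with kernel $P$ by using $Q^{(X_t)}$ at step $t$. The hypotheses of \cite{BT} are as follows, for positive constants $\eta<1/2$, $\delta$, $K_g$ and $K_a$ that do not depend on $n$.

\begin{Ass}[Number of particles]\label{A1}
$\eta\le k/n\le1-\eta$.
\end{Ass}
\begin{Ass}[Expectation]\label{A2}
$\delta\le\E|X|\le(1-\delta)k$.
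\end{Ass}
\begin{Ass}[Sub-Gaussianity]\label{A3}
$|X|-\E|X|$ is sub-Gaussian with parameter $K_g\sqrt{\E|X|}$.
\end{Ass}
\begin{Ass}[Aperiodicity]\label{A4}
$|\E e^{\ii uX}|\le1-K_a\min\{u^2\,\E|X|,1\}$ for $u\in[-\pi,\pi]$.
\end{Ass}

\begin{theorem}[{\cite[Theorem 1.1]{BT}}]\label{thm:main}
For a sequence of kernels satisfying Assumptions~\ref{A1}--\ref{A4},
\[
\lim_{s\to\infty}\liminf_{n\to\infty}\cD\Big(\frac{\log n-s}{\gamma}\Big)=1\qquad\text{and}\qquad
\lim_{s\to\infty}\limsup_{n\to\infty}\cD\Big(\frac{\log n+s}{\gamma}\Big)=0.
\]
\end{theorem}

We obtain this from a quantitative statement, in which Assumptions~\ref{A2}--\ref{A4} give way to the following one.

\begin{Ass}[Second moment]\label{A5}
$\E\big[|X|(k-|X|)\big]\ge\delta k\,\E|X|>0$.
\end{Ass}

Let $\Drw(t)$ be the total variation distance between the law of $X_1+\dots+X_{\lfloor t\rfloor}$ modulo $n$ and the uniform law on $\Z_n$.

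\begin{theorem}\label{thm:quant}
Under Assumptions~\ref{A1} and~\ref{A5}, there are $c,C,n_0>0$, depending only on $\eta$ and $\delta$, such that for $n\ge n_0$, $0\le s\le\log n$ and $t_\pm=(\log n\pm s)/\gamma$,
\[
\cD(t_-)\ge1-Ce^{-cs}\qquad\text{and}\qquad \Drw(t_+)\le\cD(t_+)\le\Drw(t_+)+Ce^{-cs}.
\]
\end{theorem}

Thus, under these two assumptions, the conclusion of Theorem~\ref{thm:main} holds if and only if $\lim_s\limsup_n\Drw(t_+)=0$. The uniform law on $\{0,\dots,k\}$ is an example that satisfies Assumption~\ref{A5} but not Assumption~\ref{A3}. Theorem~\ref{thm:quant} is the combination of Propositions~\ref{prop:lower} and~\ref{prop:upper}, and Theorem~\ref{thm:main} is deduced from it in Section~\ref{sec:deduce}.

\subsection{Related work}
The model goes back to K\"onig, O'Connell and Roch \cite{KOR}. Its diagonalization by Schur polynomials at roots of unity is due to Rietsch \cite{Rie} and Guilhot, Lecouvey and Tarrago \cite{GLT}. The continuous analogue is Brownian motion on the unitary group; cutoff for Brownian motion on the classical compact groups was proved by M\'eliot \cite{Mel}.

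The only earlier proof of Theorem~\ref{thm:main} that we know is that of \cite{BT}. It bounds the $\ell^2$ distance from the worst starting point, where the eigenfunctions are very large. For this it divides the spectrum into three classes and estimates each class twice, by steepest descent for large $|\ell|$ and by Newton's identities for small $|\ell|$. None of these estimates is needed here. In exchange, we control only the total variation distance, which is the subject of the theorem, and not the worst-case $\ell^2$ distance. Our computation of $\gamma$ and our lower bound are essentially those of \cite{BT}, the latter being an instance of the eigenfunction method (see \cite{Wil}). They are included to keep the paper self-contained.

Several other ingredients have precedents. For the walk with $|X|=1$, Offret \cite{Off} obtained the hydrodynamic limit by expanding squared moduli of power sums over double hooks and estimating the corresponding eigenvalues; Lemma~\ref{lem:square} and Proposition~\ref{prop:gap}(2) are of this kind. Relaxing the low Fourier modes first and then mixing from a good configuration is the plan followed by Lacoin \cite{Lac} for exclusion on the circle. Discarding atypical sequences of steps before applying the $\ell^2$ bound of Diaconis and Shahshahani \cite{DS} is also a known device, see for instance \cite{HJ}. Section~\ref{sec:functions} rests on a form of Giambelli's formula \cite[Section I.3]{Mac}.

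The main new step is Lemma~\ref{lem:maclaurin}, an inequality of Maclaurin type for distinct roots of unity, which we have not found in the literature. The weights in its proof are a trigonometric version of Kerov's transition measure \cite{Ker}, and comparing $F(\omega z)$ with $F(z)$ is classical for polynomials with separated zeros on the circle \cite{Suf}. Different inequalities of this type, for real or centered vectors, appear in \cite{Tao,HNW}.

\subsection{Structure of the paper and conventions}
Section~\ref{sec:gap} recalls the diagonalization and estimates the eigenvalues needed sharply. Sections~\ref{sec:lower} and~\ref{sec:upper} prove the lower and upper bounds. The upper bound uses one estimate on eigenvalues and one on eigenfunctions, proved in Sections~\ref{sec:values} and~\ref{sec:functions}.

Except in Section~\ref{sec:deduce}, Assumptions~\ref{A1} and~\ref{A5} are in force and $n$ is large in terms of $\eta$ and $\delta$. The positive constants $c,C$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on $\eta$ and $\delta$. In particular, $[j]\asymp j$ for $1\le j\le k+1$. For a complex random variable, $\Var Z=\E|Z|^2-|\E Z|^2$.

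\section{Spectral gap}\label{sec:gap}

For $I,J\in B_{k,n}$, with $J$ written as an increasing sequence in $\{0,\dots,n-1\}$, set
\[
f_J(I)=\frac{\det(x^b)_{x\in\xi(I),\,b\in J}}{\det(x^b)_{x\in\xi(I),\,b\in I_0}}.
\]
Since $\xi_a^n=(-1)^{k-1}$ for all $a$, another order or another choice of representatives for $J$ only changes the function $f_J$ by a global sign.

\begin{lemma}[\cite{Rie,GLT}]\label{lem:diag}
The functions $f_J$ form an orthonormal basis of $\ell^2(\mu)$, with $f_{I_0}=1$ and $Q^{(\ell)}f_J=\lambda_J^{(\ell)}f_J$ for $|\ell|\le k$.
\end{lemma}
\begin{proof}
Let $\kappa=(k-1)/2$. Represent $I$ by integers $a_1<\dots<a_k<a_1+n$, and put
\[
D_J(I)=\det\big(e^{2\ii\theta(a_j-\kappa)(b-\kappa)}\big)_{1\le j\le k,\ b\in J}.
\]
Passing to $(a_2,\dots,a_k,a_1+n)$ multiplies one row by $(-1)^{k-1}$ and permutes the rows cyclically, so $D_J(I)$ is well defined. We have $f_J=D_J/D_{I_0}$, and $D_{I_0}=\ii^{k(k-1)/2}v$ by Vandermonde's formula.

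Multiply column $b$ by $1+z\xi_b^{\pm1}$ and expand by linearity in the rows. The terms in which two particles collide vanish, and we get $\sum_{\ell=0}^k z^\ell A^{(\pm\ell)}D_J=\prod_{b\in J}(1+z\xi_b^{\pm1})\,D_J$. This gives the eigenvalues. Finally, $(n^{-k/2}D_J(I))_{I,J}$ is the matrix of $k\times k$ minors of a unitary matrix, and is therefore unitary.
\end{proof}

In particular $Q^{(\ell)}$ is stochastic and preserves $\mu$, so $|\lambda_J^{(\ell)}|\le1$. Applying this with any number of particles, we find
\begin{equation}\label{eq:PF}
|e_j(\xi(K))|\le\qb{|K|}{j}\qquad\text{for } K\subset\Z_n,\quad 0\le j\le|K|<n.
\end{equation}
Let $\Sigma(I)=\sum_{a\in I}a\in\Z_n$. For $r\in\Z_n$, the definitions show that $f_{J+r}$ equals $\omega^{r\Sigma}f_J$ up to a constant of modulus one. Hence
\begin{equation}\label{eq:rot}
|f_{J+r}|=|f_J|,\qquad |\lambda^{(\ell)}_{J+r}|=|\lambda_J^{(\ell)}|,\qquad \Sigma\text{ is uniform on $\Z_n$ under }\mu.
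\end{equation}
The last fact holds because $f_{I_0+r}$ is orthogonal to $1$ for $r\neq0$.

Next we consider the power sums $T_m(I)=\sum_{a\in I}\xi_a^m$; note that $T_1=f_{I_1}$. For $1\le m\le\sqrt n$, let $\cH_m$ be the set of the $m^2$ configurations
\[
\big(I_0\setminus\{a,b\}\big)\cup\{a+m,b-m\},\qquad k-m\le a<k,\quad 0\le b<m.
\]

\begin{lemma}\label{lem:square}
For $1\le m\le\sqrt n$, we have $|T_m|^2=m+\sum_{J\in\cH_m}\pm f_J$.
\end{lemma}
\begin{proof}
Multiplying a determinant $\det(x^b)$ by $T_{\pm m}$ gives the sum of the $k$ determinants in which one exponent is shifted by $\pm m$. So $T_mT_{-m}\det(x^b)_{b\in I_0}$ is a sum over $(a,b)\in I_0^2$, where the exponent $a$ is raised by $m$ and the exponent $b$ is lowered by $m$. The $k$ pairs with $a=b$ leave the determinant unchanged, and the $k-m$ pairs with $b=a+m$ exchange two columns. Any other pair produces two equal columns, unless $a+m\ge k$ and $b-m<0$.
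\end{proof}

\begin{proposition}\label{prop:gap}
\begin{enumerate}
\item We have $\gamma\asymp\E|X|/n^2$. In particular $\gamma=O(1/n)$.
\item For $1\le m\le\sqrt n$ and $J\in\cH_m$, we have $\lambda_J=1-2m\gamma+O(m^2\gamma/n)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix $1\le\ell\le k$ and write $E_j(K)=e_j(\xi(K))/\qb k\ell$, with $E_{-1}=0$. By \eqref{eq:PF},
\begin{equation}\label{eq:E}
|E_{\ell-r}(K)|\le C(\ell/n)^r\qquad\text{if }|K|=k-r,\quad r\in\{1,2\}.
\end{equation}

(1) Since $e_\ell$ is affine in each variable, the $q$-binomial theorem gives
\[
\epsilon_\ell:=\lambda_{I_1}^{(\ell)}-1=(\xi_k-\xi_{k-1})\,E_{\ell-1}(I_0\setminus\{k-1\})=2\ii\sin\theta\,\frac{[\ell]}{[k]}\,e^{\ii(k-\ell+1)\theta}.
\]
Thus $|\epsilon_\ell|=O(\ell/n^2)$ and $-\re\epsilon_\ell\asymp\ell(k-\ell+1)/n^3$. Let $\epsilon=\lambda_{I_1}-1$. Averaging, and using Assumption~\ref{A5}, we get $|\epsilon|=O(\E|X|/n^2)$ and $-\re\epsilon\asymp\E|X|/n^2$. As $\gamma=-\re\epsilon+O(|\epsilon|^2)$, it follows that
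\begin{equation}\label{eq:gamma}
-\re\epsilon=\gamma\,(1+O(1/n))\qquad\text{and}\qquad\gamma\asymp\E|X|/n^2.
\end{equation}

(2) Let $J$ correspond to $(a,b)$, and put $\zeta=\xi_{a+m}-\xi_a$ and $\zeta'=\xi_{b-m}-\xi_b$. Both are $O(m/n)$, and
\[
\lambda_J^{(\ell)}-1=\zeta E_{\ell-1}(I_0\setminus\{a\})+\zeta'E_{\ell-1}(I_0\setminus\{b\})+\zeta\zeta'E_{\ell-2}(I_0\setminus\{a,b\}).
\]
The last term is $O(m^2\ell/n^3)$ by \eqref{eq:E}. In the first one, $\zeta=m(\xi_k-\xi_{k-1})+O(m^2/n^2)$ and, when $a\ne k-1$,
\[
E_{\ell-1}(I_0\setminus\{a\})-E_{\ell-1}(I_0\setminus\{k-1\})=(\xi_{k-1}-\xi_a)E_{\ell-2}(I_0\setminus\{a,k-1\})=O(m\ell/n^2).
\]
So the first term is $m\epsilon_\ell+O(m^2\ell/n^3)$. The reflection $j\mapsto k-1-j$ conjugates $\xi_j$, so the second term is $m\overline{\epsilon_\ell}+O(m^2\ell/n^3)$. Therefore $\lambda_J^{(\pm\ell)}=1+2m\re\epsilon_\ell+O(m^2\ell/n^3)$. It remains to average and to use \eqref{eq:gamma}.
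\end{proof}

\section{Lower bound in Theorem~\ref{thm:quant}}\label{sec:lower}

\begin{proposition}\label{prop:lower}
For $0\le s\le\log n$, we have $\cD\big((\log n-s)/\gamma\big)\ge1-Ce^{-s/2}$.
\end{proposition}
\begin{proof}
Start from $Y_0=I_0$ and let $t=\lfloor(\log n-s)/\gamma\rfloor$. Since $T_1=f_{I_1}$ and $\gamma=O(1/n)$,
\[
M:=|\E\,T_1(Y_t)|=[k](1-\gamma)^t\asymp e^s.
\]
The set $\cH_1$ has a single element $I_2$, and $\lambda_{I_2}=(1-\gamma)^2(1+O(\gamma/n))$ by Proposition~\ref{prop:gap}. By Lemma~\ref{lem:square}, $|T_1|^2-1$ is an eigenfunction for $\lambda_{I_2}$, so
\[
\Var T_1(Y_t)=1+([k]^2-1)\lambda_{I_2}^t-M^2\le1+CM^2\,\frac{\log n}{n}.
\]
Under $\mu$, on the other hand, $|T_1|^2$ has mean $1$. Chebyshev's inequality now yields
\[
\cD(t)\ge\P\big(|T_1(Y_t)|\ge M/2\big)-\mu\big(|T_1|\ge M/2\big)\ge1-\frac8{M^2}-C\,\frac{\log n}n\ge1-Ce^{-s/2}.\qedhere
\]
\end{proof}

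\section{Upper bound in Theorem~\ref{thm:quant}}\label{sec:upper}

\begin{proposition}\label{prop:upper}
For $0\le s\le\log n$ and $t=\lfloor(\log n+s)/\gamma\rfloor$, we have $0\le\cD(t)-\Drw(t)\le Ce^{-cs}$.
\end{proposition}

\subsection{Bounds on eigenvalues and eigenfunctions}
Define the \emph{depth} $\|a\|$ of a site $a$ as its distance, in $\mathbb R/n\Z$, to the set $\{-\frac12,k-\frac12\}$ of the two ends of $I_0$. Depths belong to $\{\frac12,\frac32,\dots\}$, and each value is taken at most twice in $I_0$ and at most twice outside $I_0$. The \emph{energy} of $J$ is
\[
\cE(J)=\sum_{a\in J\triangle I_0}\|a\|.
\]
Call $J$ \emph{centered} if $T_1(J)=0$ or $|\arg T_1(J)|\le\theta$. Since $T_1(J+r)=\omega^rT_1(J)$, every configuration has a centered rotation. For $R\ge1$, call $I$ \emph{$R$-regular} if $|T_m(I)|\le R^m$ for all $m\ge1$. Every configuration is $k$-regular.

The next two propositions are proved in Sections~\ref{sec:values} and~\ref{sec:functions}.

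\begin{proposition}\label{prop:values}
If $J$ is centered and $|\ell|\le k$, then
\[
|\lambda_J^{(\ell)}|\le\exp\Big(-c\,\min\{|\ell|,k-|\ell|\}\,\frac{\cE(J)}{n^2}\Big).
\]
\end{proposition}

\begin{proposition}\label{prop:functions}
If $I$ is $R$-regular, then $|f_J(I)|\le(4R)^{\cE(J)}$ for all $J\in B_{k,n}$.
\end{proposition}

\subsection{Proof of the upper bound}
The first stage brings the chain to a regular configuration. It is the only part of the upper bound where the exact value of $\gamma$ matters.

\begin{lemma}\label{lem:regular}
For any starting point, any integer $t\ge\gamma^{-1}\log n$ and any $R\ge1$, the probability that $Y_t$ is not $R$-regular is at most $C/R^2$.
\end{lemma}
\begin{proof}
Let $m\le\sqrt n$ and $J\in\cH_m$. Then $\cE(J)\le2m$, so $|f_J|\le(4k)^{2m}$ by Proposition~\ref{prop:functions}. By Proposition~\ref{prop:gap},
\[
|\lambda_J|^t\le\exp\big(-2m(1-Cm/n)\log n\big)\le n^{-2m}e^m.
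\]
Lemma~\ref{lem:square} then gives $\E|T_m(Y_t)|^2\le m+m^2(16e)^m$. For $m>\sqrt n$, we simply have $|T_m|^2\le n^2\le m^4$. Hence $\E|T_m(Y_t)|^2\le C_0^m$ for all $m\ge1$, with $C_0$ an absolute constant. By Markov's inequality, the probability in question is at most $\sum_{m\ge1}(C_0/R^2)^m$. This is at most $2C_0/R^2$ if $R^2\ge2C_0$, and otherwise there is nothing to prove.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Fix the starting point $Y_0$. We have $\Sigma(Y_t)=\Sigma(Y_0)+X_1+\dots+X_t$ in $\Z_n$, and $\Sigma$ is uniform under $\mu$. Thus $\cD(t)\ge\Drw(t)$. For the other inequality, we may assume that $s$ exceeds a large constant. Let $t_1=\lceil\gamma^{-1}\log n\rceil$, so that $t-t_1\ge s/(2\gamma)$, and put
\[
\Lambda_J=\prod_{j=t_1+1}^{t}\lambda_J^{(X_j)},\qquad L=\sum_{j=t_1+1}^t\min\{|X_j|,k-|X_j|\}.
\]

Let $\nu$ be the conditional law of $Y_t$ given $Y_{t_1}$ and $X_{t_1+1},\dots,X_t$. It satisfies $\nu(f_J)=\Lambda_Jf_J(Y_{t_1})$. It is carried by the single fiber $\{\Sigma=\sigma\}$, where $\sigma=\Sigma(Y_t)$, and we compare it with $\mu_\sigma=n\mu\mathbf 1_{\{\Sigma=\sigma\}}$, the law $\mu$ conditioned on that fiber. By the Cauchy--Schwarz inequality and Parseval's identity,
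\[
4\,\dtv(\nu,\mu_\sigma)^2\le\sum_I\frac{\nu(I)^2}{n\mu(I)}-1=\frac1n\sum_J|\Lambda_Jf_J(Y_{t_1})|^2-1.
\]
By \eqref{eq:rot}, the summand is invariant under the $n$ rotations of $J$, at least one of which is centered. The term $J=I_0$ equals $1$. Hence
\begin{equation}\label{eq:l2}
4\,\dtv(\nu,\mu_\sigma)^2\le\sum_{J\text{ centered},\ J\ne I_0}|\Lambda_Jf_J(Y_{t_1})|^2.
\end{equation}

Since $\min\{x,k-x\}\ge x(k-x)/k$ on $[0,k]$, Assumption~\ref{A5} and Proposition~\ref{prop:gap}(1) give $\E L\ge(t-t_1)\,\delta\,\E|X|\ge csn^2$. The terms of $L$ are independent and lie in $[0,k]$, so $\Var L\le k\,\E L$ and $\P(L<\E L/2)\le C/n$. On the event $L\ge\E L/2$, Proposition~\ref{prop:values} shows that $|\Lambda_J|\le e^{-2c_1s\cE(J)}$ for all centered $J$, where $c_1>0$ is a constant.

Take $R=e^{c_1s}$ and $y=4/R\le1/2$. If $L\ge\E L/2$ and $Y_{t_1}$ is $R$-regular, then by Proposition~\ref{prop:functions} the right side of \eqref{eq:l2} is at most
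\[
\sum_{J\ne I_0}y^{2\cE(J)}\le\prod_{a\in\Z_n}\big(1+y^{2\|a\|}\big)-1\le\exp\Big(\frac{4y}{1-y^2}\Big)-1\le Cy.
\]
Together with Lemma~\ref{lem:regular}, this gives
\[
\E\,\dtv(\nu,\mu_\sigma)\le C\sqrt y+C/R^2+C/n\le Ce^{-cs}.
\]
By convexity, the law $\E\nu$ of $Y_t$ is within $Ce^{-cs}$ of the mixture $\E\mu_\sigma$. Finally, $\mu$ is the uniform mixture of the laws $\mu_r$, $r\in\Z_n$, which have disjoint supports. So $\dtv(\E\mu_\sigma,\mu)=\Drw(t)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:deduce}
Suppose that Assumptions~\ref{A1}--\ref{A4} hold. Assumption~\ref{A3} gives $\Var|X|\le C K_g^2\,\E|X|$. With Assumption~\ref{A2}, we get for large $n$
\[
\E\big[|X|(k-|X|)\big]=\E|X|\,(k-\E|X|)-\Var|X|\ge\tfrac\delta2\,k\,\E|X|>0.
\]
So Theorem~\ref{thm:quant} applies with $\delta/2$, and it suffices to show that $\Drw(t)\to0$ for $t=\lfloor(\log n+s)/\gamma\rfloor$ and fixed $s\ge0$. By Parseval's identity on $\Z_n$ and Assumption~\ref{A4},
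\[
4\Drw(t)^2\le\sum_{0<|r|\le n/2}\big|\E\,\omega^{rX}\big|^{2t}\le2\sum_{r\ge1}\exp\Big(-8\pi^2K_ar^2\,\frac{t\,\E|X|}{n^2}\Big)+ne^{-2K_at}.
\]
By Proposition~\ref{prop:gap}(1), $t\,\E|X|/n^2\ge c\log n$ and $t\ge cn\log n$. The right side therefore tends to $0$.\qed

\section{Estimates on the eigenvalues}\label{sec:values}

Proposition~\ref{prop:values} follows from the two lemmas below and the symmetries $|\lambda_J^{(-\ell)}|=|\lambda_J^{(\ell)}|=|\lambda_J^{(k-\ell)}|$, valid for $0\le\ell\le k$. The first lemma reduces every $\ell$ to $\ell=1$.

\begin{lemma}\label{lem:maclaurin}
For all $J\in B_{k,n}$ and $1\le\ell\le k/2$,
\[
|\lambda_J^{(\ell)}|\le\exp\Big(-\frac{\eta^2}{16}\,\ell\,\big(1-|\lambda_J^{(1)}|\big)\Big).
\]
\end{lemma}
\begin{proof}
Write $\alpha_j=|\lambda_J^{(j)}|$ and $F(z)=\prod_{a\in J}(1+z\xi_a)=\sum_je_jz^j$. Comparing the poles and the values at $z=0$ gives the partial fraction expansion
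\begin{equation}\label{eq:partial}
\frac{F(\omega z)}{F(z)}=1+(\omega^k-1)\sum_{a\in J}w_a\,\frac{z\xi_a}{1+z\xi_a},
\end{equation}
where
\[
w_a=\frac{\omega-1}{\omega^k-1}\prod_{b\in J\setminus\{a\}}\frac{\xi_a-\omega\xi_b}{\xi_a-\xi_b}=\frac1{[k]}\prod_{b\in J\setminus\{a\}}\frac{[a-b-1]}{[a-b]}.
\]
Representing $a-b$ in $\{1,\dots,n-1\}$ shows that $w_a\ge0$, and letting $z\to\infty$ shows that $\sum_aw_a=1$.

Let $x$ be a random variable equal to $\xi_a$ with probability $w_a$. Define random coefficients $g_j$ by $F(z)/(1+zx)=\sum_jg_jz^j$, so that
\begin{equation}\label{eq:g}
g_j+xg_{j-1}=e_j.
\end{equation}
Multiplying \eqref{eq:partial} by $F(z)$ and extracting the coefficient of $z^j$, we obtain
\[
\E[xg_{j-1}]=\frac{\omega^j-1}{\omega^k-1}\,e_j,\qquad\text{and hence}\qquad\E[g_j]=\frac{\omega^k-\omega^j}{\omega^k-1}\,e_j.
\]
For $1\le j<k$, the two fractions have moduli $[j]/[k]$ and $[k-j]/[k]$. In terms of $u_j=g_j/\qb{k-1}{j}$, this says that
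\begin{equation}\label{eq:means}
|\E[xu_{j-1}]|=\alpha_j=|\E[u_j]|.
\end{equation}
In particular $|\E x|=\alpha_1$, since $u_0=1$.

Let $S_j=\E|u_j|^2$. By \eqref{eq:means} and $|x|=1$, both $S_{j-1}$ and $S_j$ are at least $\alpha_j^2$. The right side of \eqref{eq:g} is deterministic, so $g_j$ and $xg_{j-1}$ have the same variance. In other words, $[k-j]^2(S_j-\alpha_j^2)=[j]^2(S_{j-1}-\alpha_j^2)$, or
\begin{equation}\label{eq:rec}
S_{j-1}-S_j=\beta_j\,(S_{j-1}-\alpha_j^2),\qquad\beta_j=1-\frac{[j]^2}{[k-j]^2}=\frac{\sin(k\theta)\sin((k-2j)\theta)}{\sin^2((k-j)\theta)}.
\end{equation}
For $j\le k/2$ we have $\beta_j\ge0$, so $S_j$ is nonincreasing in this range. For $j\le k/4$ we have $\beta_j\ge\sin^2(\pi\eta/2)\ge\eta^2$.

The Gram matrix of the unit vectors $1$ and $\bar x$ in $L^2$ has largest eigenvalue $1+\alpha_1$. Therefore
\[
\alpha_j^2+\alpha_{j+1}^2=|\E[u_j]|^2+|\E[xu_j]|^2\le(1+\alpha_1)S_j.
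\]
Adding two consecutive instances of \eqref{eq:rec}, we find for $1\le j\le k/4-1$
\[
S_{j-1}-S_{j+1}\ge\eta^2\big(S_{j-1}+S_j-\alpha_j^2-\alpha_{j+1}^2\big)\ge\eta^2(S_{j-1}-\alpha_1S_j)\ge\eta^2(1-\alpha_1)S_{j-1}.
\]
Also $S_0=1$, and $S_1\le1-\eta^2(1-\alpha_1)$ by \eqref{eq:rec}. By induction, $S_j\le\exp(-\eta^2(1-\alpha_1)j/2)$ for $j\le k/4$. To conclude, take $j=\min\{\ell,\lfloor k/4\rfloor\}\ge\ell/4$ and use $\alpha_\ell^2\le S_\ell\le S_j$.
\end{proof}

\begin{lemma}\label{lem:one}
If $J$ is centered, then $1-|\lambda_J^{(1)}|\ge2\eta\,\cE(J)/n^2$.
\end{lemma}
\begin{proof}
We may assume $J\ne I_0$. Let $\phi_a=|\arg\xi_a|\in[0,\pi]$. This equals $k\theta-2\theta\|a\|$ for $a\in I_0$ and $k\theta+2\theta\|a\|$ for $a\notin I_0$. Since $J$ and $I_0$ have the same size,
\[
\Delta:=[k]-\re T_1(J)=\sum_{a\in J\triangle I_0}|\cos\phi_a-\cos k\theta|=\sum_{a\in J\triangle I_0}2\sin\Big(\frac{\phi_a+k\theta}2\Big)\sin(\theta\|a\|)\ge\frac{4\eta}n\,\cE(J).
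\]
Here we bounded the first sine below by $\sin(\pi\eta/2)\ge\eta$ and the second by $2\|a\|/n$. Keeping only one site of $I_0\setminus J$ and one of $J\setminus I_0$, we also have
\[
\Delta\ge\cos((k-1)\theta)-\cos((k+1)\theta)=2[k]\sin^2\theta.
\]
As $J$ is centered and $|T_1(J)|\le[k]$ by \eqref{eq:PF},
\[
|T_1(J)|-\re T_1(J)\le[k](1-\cos\theta)\le[k]\sin^2\theta\le\Delta/2.
\]
Thus $1-|\lambda_J^{(1)}|=([k]-|T_1(J)|)/[k]\ge\Delta/(2n)$, which gives the result.
\end{proof}

\section{Estimates on the eigenfunctions}\label{sec:functions}

\begin{proof}[Proof of Proposition~\ref{prop:functions}]
Let $e_j$ and $h_j$ be the elementary and complete symmetric polynomials of $\xi(I)$. The series $\sum_j(-1)^je_jz^j$ and $\sum_jh_jz^j$ equal $\exp(\mp\sum_{m\ge1}T_m(I)z^m/m)$. As $I$ is $R$-regular, both are dominated coefficientwise by $(1-Rz)^{-1}$, that is, $|e_j|\le R^j$ and $|h_j|\le R^j$. Write $N(z)=\prod_{x\in\xi(I)}(z-x)=\sum_jN_jz^j$, with $N_j=0$ for $j<0$. The roots have modulus one, so
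\[
|N_j|=|e_{k-j}|=|e_j|\le R^{\min\{j,k-j\}}\qquad(0\le j\le k).
\]

Represent each site $a\notin I_0$ by the integer $k+r$ or $-1-r$, where $r=\|a\|-\frac12$. We claim that there are coefficients $c_{a,b}$ such that
\begin{equation}\label{eq:reduce}
x^a=\sum_{b\in I_0}c_{a,b}\,x^b\quad\text{for all }x\in\xi(I),\qquad |c_{a,b}|\le2^{\|a\|}R^{\|a\|+\|b\|}.
\end{equation}
Suppose that $a=k+r$. The quotient in the Euclidean division of $z^a$ by $N(z)$ is $\sum_{j=0}^rh_{r-j}z^j$, so the remainder has coefficients $c_{a,b}=-\sum_{j=0}^rh_{r-j}N_{b-j}$. Since $\|b\|=\min\{b,k-1-b\}+\frac12$, we have $|N_{b-j}|\le R^{\|b\|+1/2+j}$. Hence $|c_{a,b}|\le(r+1)R^{\|a\|+\|b\|}$, which proves \eqref{eq:reduce} in this case. If $a=-1-r$, apply the same argument to the conjugates $\bar x=x^{-1}$ and multiply the resulting identity by $x^{k-1}$. This replaces each exponent $b$ by $k-1-b$ and preserves depths.

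Substituting \eqref{eq:reduce} into the definition of $f_J$ gives
\[
f_J(I)=\pm\det(c_{a,b})_{a\in J\setminus I_0,\ b\in I_0\setminus J}.
\]
List $I_0\setminus J$ as $b_1,\dots,b_q$ by nondecreasing depth. Each depth occurs at most twice, so $\|b_j\|\ge(j-1)/2$ and $j\le2^{j-1}\le4^{\|b_j\|}$. The determinant thus has $q!\le\prod_j4^{\|b_j\|}$ terms. By \eqref{eq:reduce}, each has modulus at most $R^{\cE(J)}\prod_{a\in J\setminus I_0}2^{\|a\|}$. Therefore $|f_J(I)|\le(4R)^{\cE(J)}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT} A. Ben-Hamou and P. Tarrago, \emph{Universality of cutoff for independent random walks on the circle conditioned not to intersect}, arXiv:2512.24307 (2025).

\bibitem{DS} P. Diaconis and M. Shahshahani, \emph{Generating a random permutation with random transpositions}, Z. Wahrsch. Verw. Gebiete \textbf{57} (1981), 159--179.

\bibitem{GLT} J. Guilhot, C. Lecouvey and P. Tarrago, \emph{Quantum cohomology of the Grassmannian and unitary Dyson Brownian motion}, arXiv:2211.12836 (2022).

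\bibitem{HNW} Y. Han and J. Niles-Weed, \emph{Elementary symmetric polynomial inequalities for centered vectors and matrices}, arXiv:2607.23836 (2026).

\bibitem{HJ} B. Hough and Y. Jiang, \emph{Cut-off phenomenon in the uniform plane Kac walk}, Ann. Probab. \textbf{45} (2017), 2248--2308.

\bibitem{Ker} S. V. Kerov, \emph{Transition probabilities for continual Young diagrams and the Markov moment problem}, Funct. Anal. Appl. \textbf{27} (1993), 104--117.

\bibitem{KOR} W. K\"onig, N. O'Connell and S. Roch, \emph{Non-colliding random walks, tandem queues, and discrete orthogonal polynomial ensembles}, Electron. J. Probab. \textbf{7} (2002), no.~5.

\bibitem{Lac} H. Lacoin, \emph{The cutoff profile for the simple exclusion process on the circle}, Ann. Probab. \textbf{44} (2016), 3399--3430.

\bibitem{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

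\bibitem{Mel} P.-L. M\'eliot, \emph{The cut-off phenomenon for Brownian motions on compact symmetric spaces}, Potential Anal. \textbf{40} (2014), 427--509.

\bibitem{Off} Y. Offret, \emph{From maximal entropy exclusion process to unitary Dyson Brownian motion and free unitary hydrodynamics}, arXiv:2603.03910 (2026).

\bibitem{Rie} K. Rietsch, \emph{Quantum cohomology rings of Grassmannians and total positivity}, Duke Math. J. \textbf{110} (2001), 523--553.

\bibitem{Suf} T. J. Suffridge, \emph{Starlike functions as limits of polynomials}, in Advances in Complex Function Theory, Lecture Notes in Math. \textbf{505}, Springer, 1976, 164--203.

\bibitem{Tao} T. Tao, \emph{A Maclaurin type inequality}, arXiv:2310.05328 (2023).

\bibitem{Wil} D. B. Wilson, \emph{Mixing times of lozenge tiling and card shuffling Markov chains}, Ann. Appl. Probab. \textbf{14} (2004), 274--325.

\end{thebibliography}

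\end{document}
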